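\documentclass[reqno,a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypotheses}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\tG}{\widetilde G}
\newcommand{\tB}{\widetilde B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of pathwise uniqueness]{A short proof of pathwise uniqueness for stochastic evolution equations with H\"older continuous drift}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Addona and Bignamini on pathwise uniqueness for stochastic equations in Hilbert spaces with bounded H\"older continuous drift. It rests on the first derivative of the Ornstein--Uhlenbeck semigroup and on the orthogonality of martingale differences, and it uses neither a Kolmogorov equation nor It\^o's formula. The analyticity, spectral and Hilbert--Schmidt assumptions of the original theorem turn out to be unnecessary.
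\end{abstract}

\keywords{pathwise uniqueness; regularization by noise; H\"older continuous drift; martingale differences; stochastic damped wave equation; stochastic heat equation}

\subjclass[2020]{60H15, 60H50}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Addona and Bignamini \cite{AB}, which asserts pathwise uniqueness for the equation
\begin{equation}\label{SDE}
\begin{cases}
dX(t)=AX(t)\,dt+B(X(t))\,dt+G\,dW(t), & t\in[0,T],\\
X(0)=x\in H.
\end{cases}
\end{equation}
The spaces $H$ and $U$ are real separable Hilbert spaces, $A$ generates a strongly continuous semigroup on $H$, $W$ is a cylindrical Wiener process on $U$, and $G\in\cL(U;H)$. The drift $B$ is bounded and H\"older continuous of order $\theta\in(0,1)$.

Without noise, such an equation may have many solutions. That noise can restore uniqueness was discovered in finite dimension by Zvonkin \cite{Zv} and Veretennikov \cite{Ver}. By the Yamada--Watanabe theorem \cite{YW,On}, pathwise uniqueness also turns weak solutions into strong ones.

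Da Prato and Flandoli \cite{DF} treated H\"older drifts in Hilbert spaces, for self-adjoint $A$ and under a summability condition on the components of $B$. The theorem of \cite{AB} admits non-self-adjoint analytic generators and degenerate noise, and so applies to damped wave and beam equations. Its proof projects \eqref{SDE} onto finite-dimensional invariant subspaces and solves a Kolmogorov equation on each of them, with second order bounds independent of the dimension. It then applies It\^o's formula to a regularized solution and concludes by maximal $L^2$-regularity. The resulting stochastic integral is controlled by an extra hypothesis, either a Hilbert--Schmidt condition on the noise or a summability condition as in \cite{DF}. Some non-analytic semigroups are covered in \cite{AB2}, and an approach through backward stochastic equations is developed in \cite{AMP}.

For equations of heat type, the summability condition was recently removed by Addona, Bignamini, Orrieri and Scarpa \cite{ABOS}, who use Kolmogorov equations, and by Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov \cite{ABGS}. The latter work is the closest to the present one. It combines L\^e's stochastic sewing \cite{Le} with two-point and four-point Gaussian estimates and with Lasry--Lions approximation. It assumes that $A$ is self-adjoint and $G=(-A)^{-\gamma/2}$, so it does not contain the theorem of \cite{AB}. For self-adjoint $A$ and white noise, Lu, Yang and Li \cite{LYL} obtain sharp results for singular drifts. They compare two solutions through time averages of Lipschitz test functions.

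Our proof has two steps. Let $X_1,X_2$ be solutions with the same noise. First we show that, although $B$ is not Lipschitz, the \emph{conditional expectation} of $B(X_1(r))-B(X_2(r))$ given the past up to time $s$ is controlled linearly by $X_1(s)-X_2(s)$. Then we remove the conditioning by bisecting the time interval repeatedly. By orthogonality, the $2^n$ intervals of the $n$-th generation cost only a factor $2^{n/2}$. The gains over earlier proofs are the following.
\begin{itemize}
\item Compared with \cite{DF,AB}, there is no Kolmogorov equation to solve, no It\^o formula, no finite-dimensional approximation and no maximal regularity. No stochastic integral has to be estimated, so the extra hypothesis of \cite{AB} disappears.
\item Compared with \cite{ABGS}, there is no four-point estimate, no approximation of the drift and no appeal to a sewing lemma. The Ornstein--Uhlenbeck semigroup is differentiated only once.
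\item The result is stronger than that of \cite{AB}. The semigroup need only be strongly continuous, the integrability condition is weaker, and solutions depend on the initial datum in a Lipschitz way.
\end{itemize}

Neither step is a new technique. The first is the perturbation argument for uniqueness in law that goes back to Stroock and Varadhan \cite{SV}, applied conditionally. (Fedrizzi and Flandoli \cite{FF} already proved pathwise uniqueness in finite dimension from the unperturbed semigroup alone.) The second is the dyadic argument used by Peligrad and Utev \cite{PU} for stationary sequences under the condition of Maxwell and Woodroofe \cite{MW}. It is also the mechanism behind stochastic sewing \cite{Le}, whose use for \eqref{SDE} is due to \cite{ABGS}. The simplification comes from combining the two. We apply the dyadic argument to the exact conditional expectations, so there is no Gaussian approximation error to estimate.

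Section \ref{sec:not} sets the notation and Section \ref{sec:main} states the results. Section \ref{sec:proofs} contains the whole proof, which takes no result from \cite{AB}. In Section \ref{sec:appl} we return to the damped and heat equations.

\section{Notation}\label{sec:not}

We write $|\cdot|$ for the norms of $H\ne\{0\}$ and $U$, and $\|\cdot\|$ for operator norms. For a Banach space $E$, the space $C_b^\theta(H;E)$ consists of the functions $f:H\to E$ with
\[
\|f\|_\theta:=\|f\|_\infty+[f]_\theta<\infty,\qquad [f]_\theta:=\sup_{x\neq x'}\frac{\|f(x)-f(x')\|_E}{|x-x'|^\theta}.
\]
The Fr\'echet derivative of $f$ is $Df$.

Processes are defined on a probability space $(\Omega,\F,\mathbb P)$ with a complete filtration $\{\F_t\}$. We put $L^2:=L^2(\Omega;H)$ and $\E_s:=\E[\,\cdot\,|\F_s]$. Thus $\E_s$ is an orthogonal projection of $L^2$, and it commutes with every element of $\cL(H)$. A bounded process with continuous paths is a continuous $L^2$-valued function of time. Its time integrals are therefore also Bochner integrals in $L^2$, and they commute with $\E_s$.

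\section{Assumptions and main results}\label{sec:main}

\begin{defn}
A \emph{weak mild solution} to \eqref{SDE} is a pair $(X,W)$, where $W$ is a cylindrical $\{\F_t\}$-Wiener process on $U$ and $X$ is a continuous adapted $H$-valued process such that, for each $t\in[0,T]$, almost surely
\begin{equation}\label{mild}
X(t)=e^{tA}x+\int_0^te^{(t-r)A}B(X(r))\,dr+\int_0^te^{(t-r)A}G\,dW(r).
\end{equation}
\emph{Pathwise uniqueness} means that two solutions which share the filtered probability space, the process $W$ and the initial datum are indistinguishable.
\end{defn}

\begin{hyp}\label{hyp}
We assume the following.
\begin{enumerate}[\rm(i)]
\item $A$ generates a strongly continuous semigroup $\{e^{tA}\}_{t\ge0}$ on $H$, and $G\in\cL(U;H)$.
\item $B=\tG\tB$, where $\tG\in\cL(U;H)$, $\tB\in C_b^\theta(H;U)$ and $\theta\in(0,1)$.
\item For each $t>0$ the operator $Q_t:=\int_0^te^{rA}GG^*e^{rA^*}dr$ has finite trace, and $e^{tA}(H)\subseteq Q_t^{1/2}(H)$.
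\end{enumerate}
\end{hyp}

Let $Q_t^{-1/2}$ be the pseudo-inverse of $Q_t^{1/2}$. By (iii) and the closed graph theorem, $\Gamma_t:=Q_t^{-1/2}e^{tA}$ is bounded. We set
\[
\kappa(t):=\|\Gamma_t\tG\|,\qquad \ell(t):=\|\Gamma_t\|^{1-\theta},\qquad M:=\sup_{0\le t\le1}\|e^{tA}\|\ge1 .
\]

\begin{thm}\label{thm:main}
Let Hypotheses \ref{hyp} hold, and suppose that
\begin{equation}\label{cond}
\int_0^1\kappa(t)\,dt<\infty,\qquad \int_0^1\frac{\ell(t)}{\sqrt t}\,dt<\infty .
\end{equation}
For each $T>0$ there is a constant $C_T$ with the following property. If $(X_1,W)$ and $(X_2,W)$ are weak mild solutions on the same filtered probability space, with initial data $x_1,x_2\in H$, then
\begin{equation}\label{lip}
\sup_{t\in[0,T]}\|X_1(t)-X_2(t)\|_{L^2}\le C_T|x_1-x_2|.
\end{equation}
In particular, pathwise uniqueness holds for \eqref{SDE}.
\end{thm}

The next statement contains the main theorem of \cite{AB}.

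\begin{corollary}\label{cor:AB}
Let Hypotheses \ref{hyp} hold, and suppose that
\begin{equation}\label{condAB}
\int_0^1\|\Gamma_t\|^{1-\theta}\,\|\Gamma_t\tG\|\,dt<\infty .
\end{equation}
Then pathwise uniqueness holds for \eqref{SDE}, for all $T>0$ and $x\in H$.
\end{corollary}

\begin{remark}
In \cite[Theorem 3.14]{AB} the same conclusion is drawn from Hypotheses 3.4 of that paper, together with either Hypotheses 3.11 or Hypotheses 3.12.
\begin{enumerate}[\rm(i)]
\item Items (i)--(iii) of \cite[Hypotheses 3.4]{AB} contain Hypotheses \ref{hyp}(i)--(ii). Item (vi) contains the range inclusion and \eqref{condAB}. Item (iv) requires $\int_0^tr^{-\eta}\operatorname{Trace}[e^{rA}GG^*e^{rA^*}]\,dr<\infty$ for some $\eta\in(0,1)$, so $Q_t$ has finite trace.
\item Item (iv) also gives the stochastic convolution, and hence every process satisfying \eqref{mild}, a continuous modification \cite[Theorem 5.11]{DZ14}. Pathwise uniqueness in \cite{AB} refers to these modifications (see Subsection 4.3 there). So nothing is lost by including continuity in the definition.
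\item We do not use the other assumptions of \cite{AB}. These are analyticity, the factorization $G=\tG\mathcal V$, the finite-dimensional invariant subspaces, the condition on an exponent $\theta'<\theta$, and the alternative between $\mathcal V$ being Hilbert--Schmidt and the summability condition on $B$.
\end{enumerate}
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

Hypotheses \ref{hyp} are in force throughout this section. Condition \eqref{cond} is assumed in Subsections \ref{ss:cond} and \ref{ss:end}.

\subsection{The Ornstein--Uhlenbeck semigroup}

Let $\mu_t$ be the centered Gaussian measure on $H$ with covariance $Q_t$. For $f\in C_b^\theta(H;H)$ put $\cR(0)f:=f$ and
\[
\cR(t)f(x):=\int_Hf(e^{tA}x+y)\,\mu_t(dy),\qquad t>0 .
\]
We use three textbook facts on the linear equation; see \cite[Chapters 2 and 5, Appendix B]{DZ14}.
\begin{enumerate}[\rm(F1)]
\item The integral $\int_s^te^{(t-r)A}G\,dW(r)$ is independent of $\F_s$ and has law $\mu_{t-s}$. Moreover $\cR(s)\cR(t)=\cR(s+t)$.
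\item (Cameron--Martin formula.) The translate of $\mu_t$ by $e^{tA}h$ has density $\exp(\zeta_{t,h}-\frac12|\Gamma_th|^2)$ with respect to $\mu_t$. Here $\zeta_{t,h}$ is linear in $h\in H$, and under $\mu_t$ it is a centered Gaussian variable with variance $|\Gamma_th|^2$.
\item $|\Gamma_th|$ is the least $L^2(0,t;U)$-norm of a control $u$ which steers $y'=Ay+Gu$ from $h$ to $0$ in time $t$. Since controls can be extended by zero, $\kappa$ and $\ell$ are nonincreasing.
\end{enumerate}

\begin{lemma}\label{lem:OU}
Let $f\in C_b^\theta(H;H)$ and $0<t\le1$. Then $\cR(t)f$ is continuously differentiable and, setting $\cK(t)f(x):=D(\cR(t)f)(x)B(x)$, we have
\begin{align}
\|D(\cR(t)f)\|_\infty&\le 2M\ell(t)\,\|f\|_\theta,\label{OU1}\\
\|\cK(t)f\|_\theta&\le M\|\tB\|_\theta\,\kappa(t)\,\|f\|_\theta.\label{OU2}
\end{align}
\end{lemma}

\begin{proof}
Let $g:=\cR(t)f$. Expressing $g(x+\eps h)$ by (F2) and differentiating at $\eps=0$ gives the classical formula
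\[
Dg(x)h=\int_Hf(e^{tA}x+y)\,\zeta_{t,h}(y)\,\mu_t(dy).
\]
Since $\int_H|\zeta_{t,h}|\,d\mu_t\le|\Gamma_th|$, it follows that
\begin{equation}\label{Dg}
|Dg(x)h|\le\|f\|_\infty|\Gamma_th|,\qquad |Dg(x)h-Dg(x')h|\le M[f]_\theta|\Gamma_th|\,|x-x'|^\theta .
\end{equation}
In particular $g$ is of class $C^1$. Taking $h=\tG u$, we see that $Dg(\cdot)\tG$ has norm at most $M\kappa(t)\|f\|_\theta$ in $C_b^\theta(H;\cL(U;H))$. The H\"older norm of a product is at most the product of the H\"older norms, so \eqref{OU2} follows.

Now let $|h|=1$ and $\eps>0$. The quotient $\eps^{-1}(g(x+\eps h)-g(x))$ has norm at most $M[f]_\theta\eps^{\theta-1}$, by the definition of $g$. By \eqref{Dg}, it differs from $Dg(x)h$ by at most $M[f]_\theta\|\Gamma_t\|\eps^\theta$. Hence
\[
|Dg(x)h|\le M[f]_\theta\big(\eps^{\theta-1}+\|\Gamma_t\|\eps^\theta\big).
\]
To get \eqref{OU1}, choose $\eps=1/\|\Gamma_t\|$, or let $\eps\to\infty$ if $\Gamma_t=0$.
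\end{proof}

\subsection{Conditional expectations}\label{ss:cond}

We begin with the usual variation of constants formula, which can be read off directly from \eqref{mild}.

\begin{lemma}\label{lem:duh}
Let $(X,W)$ be a weak mild solution and let $f\in C_b^\theta(H;H)$. If $0\le s<t\le T$ and $t-s\le1$, then in $L^2$
\begin{equation}\label{duh}
\E_sf(X(t))=\cR(t-s)f(X(s))+\int_s^t\E_s\big[\cK(t-r)f(X(r))\big]\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Define $\psi:[s,t]\to L^2$ by $\psi(r):=\E_s[\cR(t-r)f(X(r))]$. Given $s\le r-\eps<r\le t$, put
\[
g:=\cR(t-r)f,\qquad v_\eps:=\int_{r-\eps}^re^{(r-q)A}B(X(q))\,dq .
\]
By \eqref{mild},
\[
X(r)-v_\eps=e^{\eps A}X(r-\eps)+\int_{r-\eps}^re^{(r-q)A}G\,dW(q).
\]
So (F1) gives $\E_{r-\eps}\,g(X(r)-v_\eps)=\cR(t-r+\eps)f(X(r-\eps))$, and therefore
\begin{equation}\label{incr}
\psi(r)-\psi(r-\eps)=\E_s\big[g(X(r))-g(X(r)-v_\eps)\big].
\end{equation}
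We have $|v_\eps|\le M\|B\|_\infty\eps$. For $r=t$, where $g=f$, identity \eqref{incr} thus shows that $\psi$ is continuous at $t$. Together with \eqref{OU1} and (F3), it also shows that $\psi$ is Lipschitz on $[s,t']$ for each $t'<t$.

By the continuity of the paths, $v_\eps/\eps\to B(X(r))$ almost surely as $\eps\downarrow0$. By \eqref{incr} and dominated convergence, the left derivative of $\psi$ at $r\in(s,t)$ is $\E_s[\cK(t-r)f(X(r))]$. A Lipschitz function with values in a Hilbert space is the integral of its derivative, so
\[
\psi(t')-\psi(s)=\int_s^{t'}\E_s\big[\cK(t-r)f(X(r))\big]\,dr .
\]
The integrand is integrable on $(s,t)$ by \eqref{OU2} and \eqref{cond}. Letting $t'\uparrow t$ gives \eqref{duh}.
\end{proof}

From now on $X_1,X_2$ are as in Theorem \ref{thm:main}, and $Z:=X_1-X_2$. Using \eqref{cond}, we fix $\delta\in(0,1]$ so small that
\begin{equation}\label{delta}
M\|\tB\|_\theta\int_0^\delta\kappa(r)\,dr\le\frac12,\qquad 16M^2\|B\|_\theta\int_0^\delta\frac{\ell(r)}{\sqrt r}\,dr\le\frac12 .
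\end{equation}

\begin{lemma}\label{lem:cond}
If $0\le s<t\le T$ and $t-s\le\delta$, then
\[
\int_s^t\big\|\E_s\big[B(X_1(r))-B(X_2(r))\big]\big\|_{L^2}\,dr\le4M\|B\|_\theta\,\|Z(s)\|_{L^2}\int_0^{t-s}\ell(r)\,dr .
\]
\end{lemma}

\begin{proof}
For $r\in[s,t]$ let
\[
\phi(r):=\sup\Big\{\big\|\E_s\big[f(X_1(r))-f(X_2(r))\big]\big\|_{L^2}\;:\;f\in C_b^\theta(H;H),\ \|f\|_\theta\le1\Big\}.
\]
Then $\phi\le2$, and $\phi$ is measurable because it is a supremum of continuous functions. Subtract the identities \eqref{duh} for $X_1$ and $X_2$ on $[s,r]$, use \eqref{OU1} and \eqref{OU2}, and take the supremum over $f$. This gives
\[
\phi(r)\le2M\ell(r-s)\|Z(s)\|_{L^2}+M\|\tB\|_\theta\int_s^r\kappa(r-q)\phi(q)\,dq .
\]
Integrate over $r\in(s,t)$. By Tonelli's theorem and \eqref{delta}, the last term contributes at most $\frac12\int_s^t\phi$. Hence $\int_s^t\phi\le4M\|Z(s)\|_{L^2}\int_0^{t-s}\ell$. The integrand in the statement is at most $\|B\|_\theta\,\phi(r)$, which completes the proof.
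\end{proof}

\subsection{Removing the conditioning}

The next lemma is the dyadic argument of \cite{PU,Le} in its simplest form. It does not involve the equation.

\begin{lemma}\label{lem:dyadic}
Let $Y$ be a bounded, continuous, adapted $H$-valued process on an interval $[a,b]$ of length $\tau\le1$. Let $w\ge0$ be a measurable function such that
\[
\Big\|\E_s\int_s^tY(r)\,dr\Big\|_{L^2}\le\int_0^{t-s}w(r)\,dr,\qquad a\le s<t\le b .
\]
Then
\[
\Big\|\int_a^bY(r)\,dr\Big\|_{L^2}\le4\int_0^\tau\frac{w(r)}{\sqrt r}\,dr .
\]
\end{lemma}

\begin{proof}
Write $J_{s,t}:=\int_s^tY(r)\,dr$. Let $\mathcal D_n$ be the partition of $[a,b]$ into $2^n$ equal intervals, and let $S_n:=\sum_{[s,t]\in\mathcal D_n}\E_sJ_{s,t}$. With $p$ denoting the midpoint of $[s,t]$,
\[
J_{a,b}-S_n=\sum_{[s,t]\in\mathcal D_n}\big(J_{s,t}-\E_sJ_{s,t}\big),\qquad
S_{n+1}-S_n=\sum_{[s,t]\in\mathcal D_n}\big(\E_pJ_{p,t}-\E_sJ_{p,t}\big).
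\]
Each summand has the form $\xi-\E_s\xi$ with $\xi$ being $\F_t$-measurable: $\xi=J_{s,t}$ in the first sum and $\xi=\E_pJ_{p,t}$ in the second. So the $2^n$ terms of each sum are orthogonal in $L^2$, and each has norm at most $\|\xi\|_{L^2}$. Consequently
\[
\|J_{a,b}-S_n\|_{L^2}\le2^{-n/2}\tau\sup|Y|,\qquad \|S_{n+1}-S_n\|_{L^2}\le2^{n/2}\int_0^{2^{-n-1}\tau}w(r)\,dr .
\]
Thus $J_{a,b}=S_0+\sum_{n\ge0}(S_{n+1}-S_n)$ in $L^2$. Since $\|S_0\|_{L^2}\le\int_0^\tau w$, we obtain
\[
\|J_{a,b}\|_{L^2}\le\sum_{n\ge0}2^{n/2}\int_0^{2^{-n}\tau}w(r)\,dr=\int_0^\tau w(r)\sum_{n\ge0,\ 2^n\le\tau/r}2^{n/2}\,dr .
\]
The inner geometric sum is at most $(1-2^{-1/2})^{-1}\sqrt{\tau/r}\le4/\sqrt r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:end}

Let $[a,a']\subseteq[0,T]$ have length at most $\delta$, and put $z:=\sup_{s\in[a,a']}\|Z(s)\|_{L^2}$. This is finite, because the stochastic convolutions cancel in $Z$ and $B$ is bounded. For $b\in(a,a']$, formula \eqref{mild} gives
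\[
Z(b)=e^{(b-a)A}Z(a)+\int_a^bY(r)\,dr,\qquad Y(r):=e^{(b-r)A}\big[B(X_1(r))-B(X_2(r))\big].
\]
Since $\|e^{(b-r)A}\|\le M$, Lemma \ref{lem:cond} shows that $Y$ satisfies the assumption of Lemma \ref{lem:dyadic} with $w=4M^2\|B\|_\theta\,z\,\ell$. By that lemma and \eqref{delta},
\[
\|Z(b)\|_{L^2}\le M\|Z(a)\|_{L^2}+\frac z2 .
\]
This also holds for $b=a$, so taking the supremum over $b$ yields $z\le2M\|Z(a)\|_{L^2}$. Applying this on consecutive intervals gives \eqref{lip} with $C_T=(2M)^{\lceil T/\delta\rceil}$. If $x_1=x_2$, then $X_1(t)=X_2(t)$ almost surely for each $t$, and the two continuous processes are indistinguishable. \qed

\subsection{Proof of Corollary \ref{cor:AB}}

If $\tG=0$, then $B=0$ and \eqref{mild} determines $X$. Otherwise fix $u\in U$ with $h:=\tG u\ne0$. For small $t>0$, strong continuity gives
\[
\tfrac12|h|\le|e^{tA}h|=|Q_t^{1/2}\Gamma_th|\le M\|G\|\sqrt t\,|\Gamma_th| .
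\]
Now $|\Gamma_th|\le\kappa(t)|u|$ and $|\Gamma_th|\le\|\Gamma_t\|\,|h|$. So there is $c>0$ such that $\kappa(t)\ge c/\sqrt t$ and $\ell(t)\ge c$ for small $t$. Near $0$, both $\kappa(t)$ and $\ell(t)/\sqrt t$ are then at most $c^{-1}\ell(t)\kappa(t)$. Away from $0$ they are bounded, by (F3). Hence \eqref{condAB} implies \eqref{cond}, and Theorem \ref{thm:main} applies. \qed

\section{Applications to specific models}\label{sec:appl}

If $\|\Gamma_t\|\le Ct^{-\sigma}$ and $\|\Gamma_t\tG\|\le Ct^{-\nu}$ on $(0,1]$, with $\sigma>0$, then \eqref{cond} holds as soon as
\begin{equation}\label{powers}
\nu<1,\qquad\theta>1-\frac1{2\sigma}.
\end{equation}
We record what this gives for the two families of examples in \cite{AB}.

\subsection{Stochastic damped wave and beam equations}

Let $\Lambda$ be a self-adjoint operator on $U$ with a basis of eigenvectors and simple eigenvalues $0<\lambda_n\uparrow\infty$. Let $\alpha\in[\frac12,1)$, $\gamma\ge0$ and $\rho>0$, with $\rho^2\ne4\lambda_n^{1-2\alpha}$ for all $n$. The equation
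\begin{equation}\label{damped}
y''=-\Lambda y-\rho\Lambda^\alpha y'+\tB(\Lambda^{1/2}y,y')+\Lambda^{-\gamma}\dot W
\end{equation}
takes the form \eqref{SDE} for $X=(\Lambda^{1/2}y,y')$ in $H=U\times U$, with
\[
A=\begin{pmatrix}0&\Lambda^{1/2}\\-\Lambda^{1/2}&-\rho\Lambda^\alpha\end{pmatrix},\qquad \tG=\begin{pmatrix}0\\ I\end{pmatrix},\qquad G=\tG\Lambda^{-\gamma}.
\]
For this example only, we quote the linear control estimates of \cite[Theorems 5.4 and 5.6]{AB}. They state that the range inclusion in Hypotheses \ref{hyp}(iii) holds, and that one may take
\[
\sigma=\max\Big\{\frac32,\ \frac{2\gamma+\alpha}{2(1-\alpha)}\Big\},\qquad\nu=\frac12+\frac\gamma{1-\alpha}.
\]

\begin{corollary}
Suppose that $\sum_n\lambda_n^{-2\gamma-\alpha}<\infty$, that $\gamma<\frac{1-\alpha}2$, and that
\[
\max\Big\{\frac23,\ \frac{2\gamma+2\alpha-1}{2\gamma+\alpha}\Big\}<\theta<1 .
\]
Then pathwise uniqueness and \eqref{lip} hold for \eqref{damped}, for every $\tB\in C_b^\theta(H;U)$.
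\end{corollary}

\begin{proof}
On the plane corresponding to $\lambda_n$, the operator $A$ is a stable $2\times2$ matrix, and $Q=(2\rho)^{-1}\lambda_n^{-2\gamma-\alpha}I$ solves the Lyapunov equation $AQ+QA^*=-GG^*$. Hence $\operatorname{Trace}Q_t\le\rho^{-1}\sum_n\lambda_n^{-2\gamma-\alpha}$. The conditions on $\gamma$ and $\theta$ are \eqref{powers}.
\end{proof}

In \cite[Theorem 5.8]{AB} the two entries of the maximum are replaced by $\frac23\cdot\frac{\gamma+1-\alpha}{1-\alpha}$ and $\frac{4\gamma+2\alpha-1}{2\gamma+\alpha}$, which are larger when $\gamma>0$. That theorem also requires either $\Lambda^{-2\gamma}$ to have finite trace or the drift to satisfy a summability condition.

\subsection{Stochastic heat equation}

Let $H=U=L^2((0,\pi)^d)$ and let $\Delta$ be the Dirichlet Laplacian. For $\beta>0$ and $\gamma\ge0$, take $A=-(-\Delta)^\beta$, $G=(-\Delta)^{-\gamma/2}$ and $\tG=I$.

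\begin{corollary}
Suppose that $\frac d2-\beta<\gamma<\beta$ and $\frac\gamma{\beta+\gamma}<\theta<1$. Then pathwise uniqueness and \eqref{lip} hold for every $B\in C_b^\theta(H;H)$.
\end{corollary}

\begin{proof}
Here $Q_t=\frac12(-\Delta)^{-\beta-\gamma}(I-e^{2tA})$. It has finite trace, since the eigenvalues of $-\Delta$ grow like $n^{2/d}$. Moreover
\[
\|\Gamma_t\|^2\le\sup_{\lambda>0}\frac{2\lambda^{\beta+\gamma}}{e^{2t\lambda^\beta}-1}=Ct^{-1-\gamma/\beta}.
\]
So the range inclusion holds, and \eqref{powers} is satisfied with $\sigma=\nu=\frac{\beta+\gamma}{2\beta}$.
\end{proof}

For $\beta=1$ and $d=3$, this allows every $\theta>\frac13$ with a suitable $\gamma$, whereas \eqref{condAB} requires $\theta>\frac23$. This range is not new: it was first obtained in \cite{ABGS}. That paper also treats $\beta\le\gamma<3\beta$. There the first integral in \eqref{cond} diverges, and the present argument does not apply.

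\end{document}
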